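\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Lossless Revival of Quantum Interference and Entanglement by Folding the Biphotons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amplitude modulation can revive the interference and post-selected entanglement of nondegenerate biphotons, but it must be matched to their frequency difference, and its route to full recovery discards almost all photons. Here we show theoretically that one fixed, lossless device revives the entanglement for every frequency difference and every waveform. The device reverses one polarization frame by frame and then applies a birefringent delay with a rotating axis. If it stores light for at most a time $D$, the infidelity with a Bell state is at most $36\avg{\tau^2}/D^2$, where $\tau$ is the time between the two photons. Cutting the beam into time bins, by contrast, leaves an error of order $1/D$. We prove that no local linear device working at all frequency differences scales better than $1/D^2$. For devices that do not mix the polarizations and for symmetric wavepackets, we show that the optimal infidelity is $\avg{|\tau|}/2D$ to leading order. It is attained by the reversal alone, which also revives the Hong-Ou-Mandel dip.
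\end{abstract}

\maketitle

\textit{Introduction.} Control over the temporal wavepacket of a photon is now a working tool of quantum optics. Shaped photons~\cite{Kolchin08} can carry quantum states between nodes~\cite{Cirac97}, be absorbed efficiently by atoms~\cite{Zhang12}, and be made purer~\cite{Feng17}. Wu, Liu, Chen, and Chuu~\cite{Wu19} found a further use. When orthogonally polarized biphotons meet a beamsplitter, the pairs that leave by different ports are entangled~\cite{Ou88,Shih88}, provided that the two photons can interfere~\cite{Hong87}. A frequency difference $\Delta\omega$ destroys this entanglement, and Wu \textit{et al.}\ revived it by amplitude modulation at the difference frequency. They showed that the recovery becomes complete for the modulation $|N^{-1}\sum_{n=1}^N e^{in\Delta\omega\tau}|^2$ with large $N$. This function has mean $1/N$ and first harmonic $(N-1)/N^2$. At large $\Delta\omega$ it therefore gives a concurrence of $1-1/N$ while transmitting a fraction $1/N$ of the pairs.

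In this Letter we remove both the loss and the need to know the biphoton, and we find how much storage time this must cost. Earlier methods each retain a restriction. Feed-forward of detection times~\cite{Zhao14,Vittorini14} and frequency shifting~\cite{Jones06,Fognini18,Varo22}, recently demonstrated with a quantum dot~\cite{Nassar26}, are lossless in principle but must be set to the frequency mismatch. Time lenses~\cite{Srivastava23,Krzyzanowski26} are likewise designed for given waveforms. Transferring energy-time entanglement to the polarization~\cite{Sheng14,Ecker22} needs no such knowledge, but with passive Franson interferometers it discards half of the pairs. With switches it becomes lossless, but it then cuts the beam into bins no longer than the storage time $D$, and the pairs that straddle a cut emerge in the wrong state. Their fraction is of order $1/D$. Our device is lossless, is independent of the biphoton, and has an error of order $1/D^2$, which we prove optimal. It builds on two known ideas: the time reversal of one photon of a pair~\cite{Tsang06,Donohue16}, and the smooth folding of a signal about frame edges used in lapped transforms and Wilson bases~\cite{Princen86,Coifman91,Daubechies91}.

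\textit{Entangled photons with unknown waveforms.} We start from the post-selected pairs of Ref.~\cite{Wu19}, with one photon in each of the arms $a$ and $b$. A half-wave plate exchanges $H$ and $V$ in arm $b$. We label $H$ and $V$ by $s=+1$ and $s=-1$ and work in the frame rotating at half the pump frequency. For a monochromatic pump of duration $T\to\infty$, the state is
\begin{equation}
\ket{\Psi_g}=\sum_{s=\pm1}\int_0^T\!\!\frac{dt}{\sqrt{2T}}\int\! d\tau\, g(\tau)\,\ket{t+s\tau,s}_a\ket{t,s}_b .
\label{state}
\end{equation}
Here $g(\tau)=\phi(\tau)e^{i\Delta\omega\tau/2}$ is the normalized biphoton wavefunction. We write $\avg{f}=\int|\phi|^2f\,d\tau$, let $P(x)$ be the probability that $|\tau|\ge x$, and assume only that $\avg{\tau^2}$ is finite. The unprocessed state has concurrence $|\int g^*(\tau)g(-\tau)d\tau|$. For the double exponential $\phi=e^{-|\tau|/2\tau_0}/\sqrt{2\tau_0}$ this is $1/(1+\Delta\omega^2\tau_0^2)$, as in Ref.~\cite{Wu19}.

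Each arm may contain any passive linear device, time dependent or not. Such a device is a unitary map on single-photon amplitudes over time, polarization, and any number of ports. The unused inputs carry vacuum, and loss is described by discarding some outputs. The device has \emph{memory} $D$ if light entering any port at time $t$ leaves during $[t,t+D]$. The two devices may share a clock and random numbers, but neither is triggered by a detection in the other arm.

\textit{Characterization of the revival.} Let $F$ be the probability that both photons are delivered and are found in the Bell state $(\ket{HH}+\ket{VV})/\sqrt2$, with their arrival times ignored. Loss and distinguishability both lower $F$. Without loss, $F$ is the usual fidelity, the concurrence is at least $2F-1$~\cite{Bennett96,Wootters98}, and the Clauser-Horne-Shimony-Holt (CHSH) value~\cite{Clauser69} at the standard settings is at least $2\sqrt2(2F-1)$. For devices that are not told the frequency difference, the figure of merit is $F_*=\inf_{\Delta\omega}F$.

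\textit{Lossless revival of entanglement and interference.} We place the same two-stage device in both arms. Divide time into frames of length $L$ and label the input modes by
\begin{equation}
\ket{n,y,s}=\ket{nL+sy,s},\qquad -L/2\le y<L/2 ,
\label{frames}
\end{equation}
so that $y$ runs forward in time for $H$ and backward for $V$.

The first stage emits the mode $\ket{n,y,s}$, with its polarization unchanged, at time $nL+y$ if $y\ge0$ and at time $(n+1)L+y$ if $y<0$. It thus reverses $V$ relative to $H$ in each frame. The delays are $0$ or $L$ for $H$, and $2y$ or $L+2y$ for $V$, so this stage has memory $L$. We keep the labels $(n,y)$ for its output.

The second stage passes the linear polarization at the angle
\begin{equation}
\theta(y)=\frac{\pi}{4}+\frac{\pi y}{2L}
\end{equation}
from the horizontal and delays the orthogonal polarization by $L$. It consists of a fixed polarizing delay line between two polarization modulators. The whole device is lossless and has memory $D=2L$.

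Our main result is that, for every $\phi$ and every $\Delta\omega$,
\begin{equation}
\sqrt{1-F}\le\frac{\pi\sqrt{2\avg{\tau^2}}}{D}+\sqrt{P(D/4)},
\label{main}
\end{equation}
and also
\begin{equation}
1-F\le\frac{36\avg{\tau^2}}{D^2}.
\label{main2}
\end{equation}
The Bell state and the maximal CHSH violation are therefore approached with unit transmission. The waveform may be chirped, multimode, or even one-sided, in which case the two branches of Eq.~(\ref{state}) do not overlap at all. Because $F$ is linear in the density matrix, $\Delta\omega$ may also fluctuate from pair to pair. For the double exponential, the right side of Eq.~(\ref{main}) is $2\pi\tau_0/D+e^{-D/8\tau_0}$. With $\tau_0=22.5$~ns, the mean of the time constants measured in Ref.~\cite{Wu19}, a memory of $10~\mu$s gives $1-F\le2\times10^{-4}$ at every frequency difference.

The first stage is also useful by itself. It has memory $D=L$ and gives
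\begin{equation}
\sqrt{1-F}\le\sqrt{\avg{|\tau|}/2D}+\sqrt{P(D)} .
\label{rev}
\end{equation}
If we keep only the pairs whose photons have the same frame index $n$, they are \emph{exactly} in the Bell state, and they make up a fraction at least $1-\avg{|\tau|}/D$ of all pairs. For the double exponential and $D=100\tau_0$, we obtain unit concurrence from 99\% of the pairs. The modulation of Ref.~\cite{Wu19} with $N=100$ obtains a concurrence of 0.99 from 1\% of them. A single first stage can instead be placed before the beamsplitter, where it revives the Hong-Ou-Mandel dip with visibility $2F-1$.

\textit{Limits on the revival.} The scaling in Eq.~(\ref{main2}) cannot be improved, even by devices designed for the given $\phi$. Let $c(\lambda)=\avg{e^{i\lambda\tau}}$. Every pair of devices with memory $D>0$ obeys
\begin{equation}
1-F_*\ge\frac q3,\qquad q=\inf_{\lambda\ne0}\frac{1-|c(\lambda)|^2}{\min(D^2\lambda^2,\pi^2)} .
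\label{lower}
\end{equation}
For every waveform, $qD^2\to{\rm Var}(\tau)$ as $D\to\infty$. For the double exponential and all $D$,
\begin{equation}
1-F_*\ge\frac{2\tau_0^2}{3(D^2+2\pi^2\tau_0^2)} .
\label{lowerexp}
\end{equation}
For any wavepacket centered at $\avg{\tau}=0$, the optimal infidelity at large $D$ thus lies between $1/3$ and $2\pi^2$ in units of $\avg{\tau^2}/D^2$. We have not determined the constant within this range.

Mixing the polarizations is essential for this scaling. Suppose that the devices never convert $H$ and $V$ into each other. This class includes free-running amplitude and phase modulators, frequency shifters, filters, time lenses, and quantum memories, which may all act differently on $H$ and $V$. Then
\begin{equation}
1-F_*\ge\frac12\min_{m\in\mathbb R}\left\langle\frac{|\tau-m|}{D+|\tau|}\right\rangle .
\label{lowerpp}
\end{equation}
If $|\phi|$ is even, the minimum is at $m=0$, and Eqs.~(\ref{rev}) and (\ref{lowerpp}) agree at large $D$. The optimum in this class is then $1-F_*=[1+o(1)]\avg{|\tau|}/2D$. Likewise, the best Hong-Ou-Mandel visibility that lossless processing of the separate photons can guarantee is $1-\avg{|\tau|}/D$ to leading order. In the opposite limit $D\to0$ we find $F_*\le1/2$, so memoryless modulators of this class give no guaranteed revival. In the $10~\mu$s example, every device of the class has $1-F_*>1.1\times10^{-3}$, more than five times the error of ours. Equations~(\ref{lower})--(\ref{lowerpp}) are proved in the Supplemental Material below.

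\textit{Why does it work?} In the time domain, the two branches of Eq.~(\ref{state}) have the wavefunctions $g(t_a-t_b)$ and $g(t_b-t_a)$. They are mirror images whatever $g$ may be, so reversing $V$ in both arms makes them identical. In the frequency domain, the reversal reflects the spectrum about half the pump frequency. This exchanges the signal and idler frequencies without reference to their values.

A finite memory forces us to reverse frame by frame. When a pair straddles a cut, an increase of $y$ carries $H$ into the next frame but $V$ into the previous one, which reveals the polarization. The second stage closes this leak. It delays $H$ at $y=L/2$ and $V$ at $y=-L/2$, so that for both polarizations the two sides of a cut rejoin in one output frame. In between, the delayed axis must turn slowly from $V$ to $H$. This is the familiar rotation homotopy between ${\rm diag}(1,z)$ and ${\rm diag}(z,1)$. Every pair now suffers an amplitude error of order $\tau/L$, where previously a fraction $\tau/L$ suffered an error of order one. The error probability becomes quadratic.

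To prove this, we regard the two-photon amplitude as the kernel of an operator $K$ from arm $b$ to arm $a$. Equation~(\ref{state}) becomes
\begin{equation}
K=\frac{1}{\sqrt{2T}}\int d\tau\,g(\tau)\,S_\tau\chi ,
\end{equation}
where $S_\tau\ket{t,s}=\ket{t+s\tau,s}$ and $\chi$ projects on $[0,T]$. Local devices act as $K\to U_aKU_b^{\mathsf T}$. Our device $U$ is real, so $K\to UKU^\dagger$. The Bell component is the part of the kernel that is proportional to the identity in polarization.

In the basis of Eq.~(\ref{frames}), $S_\tau\ket{n,y,s}=\ket{n+sj,y',s}$, where $y+\tau=y'+jL$ with integer $j$. Both $S_\tau$ and $U$ commute with the shift $n\to n+1$. The edges of $\chi$ do not contribute as $T\to\infty$, so we Fourier transform in $n$ and replace this shift by $e^{ik}$. The first stage leaves the labels $(n,y,s)$ unchanged. The second acts as $e^{ik/2}u(y)$, where
\begin{equation}
u(y)=\cos\frac k2-i\sin\frac k2\,(\sigma_3\cos2\theta+\sigma_1\sin2\theta)
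\end{equation}
and $\sigma_i$ are the Pauli matrices. The output state is then
\begin{equation}
\Lambda(y',y,k)=\sum_j g(y'-y+jL)\,u(y')e^{ijk\sigma_3}u(y)^\dagger ,
\label{out}
\end{equation}
with the norm
\begin{equation}
\|\Lambda\|^2=\int\frac{dy\,dy'}{L}\int_0^{2\pi}\frac{dk}{2\pi}\,\frac12{\rm tr}\,\Lambda^\dagger\Lambda=\int|g|^2d\tau .
\label{norm}
\end{equation}
In this norm, $\sqrt{1-F}$ is the distance from $\Lambda$ to the nearest kernel proportional to the $2\times2$ identity.

Extend $u$ to the whole line by $\tilde u(y'+jL)=u(y')e^{ijk\sigma_3}$. Because $u(\pm L/2)=e^{\pm ik\sigma_3/2}$, the function $\tilde u$ is continuous at every cut. Between cuts its derivative has operator norm $(\pi/L)|\sin(k/2)|$. Hence
\begin{equation}
\big\|\tilde u(y+\tau)u(y)^\dagger-1\big\|_{\rm op}\le\frac{\pi|\tau|}{L}\Big|\sin\frac k2\Big| .
\label{lip}
\end{equation}
Now split $g=g_<+g_>$ at $|\tau|=L/2$. By Eq.~(\ref{norm}), $g_>$ contributes a kernel of norm $\sqrt{P(L/2)}$. For $g_<$, at most one $j$ contributes to Eq.~(\ref{out}) at each $(y',y)$, and that term is $g_<(\tau)\tilde u(y+\tau)u(y)^\dagger$. We subtract $g_<(\tau)$ times the identity, apply Eq.~(\ref{lip}), and average $\sin^2(k/2)$ to $1/2$. The triangle inequality gives
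\begin{equation}
\sqrt{1-F}\le\Big[\frac{\pi^2}{2L^2}\int\tau^2|g_<|^2d\tau\Big]^{1/2}+\sqrt{P(L/2)} ,
\end{equation}
which implies Eq.~(\ref{main}) with $L=D/2$. Since $P(L/2)\le(4/L^2)\int\tau^2|g_>|^2d\tau$, the Cauchy-Schwarz inequality gives $1-F\le(2\pi^2+16)\avg{\tau^2}/D^2$, and Eq.~(\ref{main2}) follows.

For the first stage alone we set $u=1$ and $L=D$. Pairs with equal frame index form the $j=0$ term of Eq.~(\ref{out}). This term is exactly proportional to the identity and has weight $\avg{\max(0,1-|\tau|/L)}$. For Eq.~(\ref{rev}), we split $g$ at $|\tau|=L$. The inner part has at most one further term at each $(y',y)$, with $j=\pm1$, and these terms have total weight at most $\avg{|\tau|}/L$. Their traceless part carries the factor $\pm i\sigma_3\sin k$, whose mean square is $1/2$, and Eq.~(\ref{rev}) follows as before.

Moving the first stage in front of the beamsplitter makes it reverse the other polarization in arm $b$. This differs from the case above by a polarization-independent unitary in that arm, which leaves $F$ unchanged. The two branches are then the processed biphoton and its exchanged copy, so the real part $2F-1$ of their overlap is the Hong-Ou-Mandel visibility.

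The reversal could be carried out by temporal imaging~\cite{Tsang06}, frequency conversion~\cite{Raymer18}, or a gradient echo memory~\cite{Hosseini09}. For a bounded range of $\Delta\omega$, switches and delay lines suffice. They can reverse the order of bins of width $\delta$, with $L/2\delta$ an integer, without reversing each bin. This equals the ideal device preceded by a reversal of $V$ within each bin, an operation that leaves bin-averaged amplitudes unchanged. By the Poincar\'e inequality on a square of side $\delta$, the normalized $VV$ branch is within $\sqrt2\,\delta\|g'\|/\pi$ of its bin average. The bounds (\ref{main}) and (\ref{rev}) therefore grow by at most $2\delta\|g'\|/\pi$, which is $(\delta/\pi)(\Delta\omega^2+\tau_0^{-2})^{1/2}$ for the double exponential. In the ideal device the output time difference equals $\tau$ modulo $L$, so pairs can still be identified with narrow coincidence windows.

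\textit{Conclusion.} We have shown that the entanglement lost by nondegenerate biphotons can be revived without loss and without knowledge of their frequencies or waveform. The error falls as the inverse square of the storage time, and no local linear device has a better scaling. We have also found the leading-order optimum for reviving the two-photon interference itself. These results are theoretical and assume ideal components, locked to a pump that stays coherent over the storage time. The initial post-selection at the beamsplitter is the same as in Ref.~\cite{Wu19}. The lower bounds concern devices that must work at all frequency differences without feed-forward, so they do not restrict a frequency shifter set to a known mismatch. The scheme may be useful where narrowband pairs for quantum repeaters~\cite{Briegel98} or cluster states~\cite{Browne05} have frequencies that drift or cannot be tuned.

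\section*{Supplemental Material}

\textit{A. Reduction to sharply timed pairs.} For a general device, we define $F$ by the lower limit as $T\to\infty$. Let $h$ be real, even, normalized in $L^2$, and supported in $[-w,w]$, and let $h_\tau(x)=h(x-\tau)$. Below, $o(1)$ denotes terms that vanish when first $T\to\infty$ and then $w\to0$. All such terms are uniform over devices of memory $D$, so the bounds also hold with shared randomness.

Draw $\Delta\omega/2$ from the density $|\hat h|^2/2\pi$, where $\hat h$ is the Fourier transform of $h$. The mean of $e^{i\Delta\omega(x-x')/2}$ is then $\int d\tau\,h_\tau(x)h_\tau(x')$, so the averaged state is $\int d\tau\,\ket{\Psi_{\phi h_\tau}}\bra{\Psi_{\phi h_\tau}}$. The map $g\mapsto\Psi_g$ is an isometry, and
\begin{equation}
\int\! d\tau\,\|\phi h_\tau-\phi(\tau)h_\tau\|^2\le\sup_{|x|\le w}\|\phi(\cdot+x)-\phi\|^2 ,
\end{equation}
which tends to zero with $w$. The worst case is no better than the average, so Fatou's lemma gives
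\begin{equation}
F_*\le\avg{F_\tau}+o(1),
\label{red}
\end{equation}
where $F_\tau$ is the value of $F$ for the input $\Psi_{h_\tau}$.

The kernel of this input is $S_\tau\Pi$, where $\Pi(t,t')=h(t-t')\chi(t')/\sqrt{2T}$ times the identity in polarization. In the Hilbert-Schmidt norm,
\begin{equation}
\|\Pi\|_2=1,\qquad\|S_\tau\Pi-\Pi S_\tau\|_2^2\le2|\tau|/T .
\label{comm}
\end{equation}

\textit{B. Bound for all devices.} The idea is that the three output Pauli operators must nearly commute with $S_\tau$, which a finite memory forbids.

Let $A_i$ ($i=1,2,3$) be $\sigma_i$ on the retained outputs of device $a$, pulled back to its signal input, and define $B_i$ likewise for device $b$. These are Hermitian contractions. For any unit vector $\ket\alpha$, the numbers $\bra\alpha A_i\ket\alpha$ form a Bloch vector, so
\begin{equation}
\sum_i\bra\alpha A_i\ket\alpha^2\le1 .
\label{bloch}
\end{equation}
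Inputs more than $D$ apart never leave at the same time, so the kernel of $A_i$ is supported in $|t-t'|\le D$.

The Bell projector is $(1+\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2+\sigma_3\otimes\sigma_3)/4$. With $\bar A_i=\avg{S_\tau^\dagger A_iS_\tau}$, the $i$th correlation averaged over $\tau$ is ${\rm Tr}(\Pi^\dagger\bar A_i\Pi B_i^{\mathsf T})$. Its modulus is at most $\|\bar A_i\Pi\|_2\le(1+\|\bar A_i\Pi\|_2^2)/2$. Therefore
\begin{equation}
1-\avg{F_\tau}\ge\frac18\Big(3-\sum_i\|\bar A_i\Pi\|_2^2\Big).
\label{b1}
\end{equation}

Put $Y_i=A_i\Pi$. Then $\|Y_i\|_2\le1$, and its kernel is supported in $|r|\le D+w$, where $r=t-t'$. The maps $Y\mapsto S_\tau^\dagger YS_\tau$ form a unitary group on Hilbert-Schmidt operators. They translate the blocks that are diagonal in polarization by $\pm\tau$ in the mean time $\bar t=(t+t')/2$. They translate the off-diagonal blocks by $\pm2\tau$ in $r$. Let $\mu_d(d\lambda)$ and $\mu_o(d\lambda)$ be the spectral measures of these two kinds of blocks, summed over $i$. Their masses obey $m_d+m_o\le3$. By Eq.~(\ref{comm}),
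\begin{equation}
\sum_i\|\bar A_i\Pi\|_2^2=\int|c(\lambda)|^2\,d(\mu_d+\mu_o)+o(1).
\label{b2}
\end{equation}
We now bound the integrals of $f(\lambda)=\min(D^2\lambda^2,\pi^2)$ against both measures.

For an off-diagonal block, $\lambda$ is $\pm2$ times the frequency conjugate to $r$. The Cauchy-Schwarz inequality on $|r|\le D+w$ shows that $\mu_o$ has a density of at most $m_o(D+w)/2\pi$. The integral of $f$ is smallest when this density fills the interval $|\lambda|\le\pi/(D+w)$. For small $w$,
\begin{equation}
\int f\,d\mu_o\ge\frac{\pi^2D^2}{3(D+w)^2}\,m_o\ge2m_o .
\label{b3}
\end{equation}

For the diagonal blocks, we use the Gaussian modes $\ket\alpha$ with polarization $s$ and amplitude $(\pi D^2)^{-1/4}e^{-(t-t_0)^2/2D^2+i\omega_0t}$. They resolve the identity with the measure $d\alpha=\sum_s dt_0\,d\omega_0/2\pi$. Let $\tilde Y_{ss}(r,\lambda)$ be the Fourier transform of a diagonal block in $\bar t$. Plancherel's theorem in $\omega_0$ and $t_0$ gives
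\begin{multline}
\int d\alpha\,|\bra\alpha Y\ket\alpha|^2\\
=\sum_s\int\frac{dr\,d\lambda}{2\pi}\,|\tilde Y_{ss}|^2\,e^{-r^2/2D^2-D^2\lambda^2/2}.
\label{husimi}
\end{multline}
Write $\Pi\ket\alpha=p_\alpha\ket\alpha+\ket{e_\alpha}$ with $\ket{e_\alpha}$ orthogonal to $\ket\alpha$, so that $\int d\alpha\,(|p_\alpha|^2+\|e_\alpha\|^2)=1$. The kernel of $\Pi$ concentrates at $r=0$ and $\lambda=0$, so Eq.~(\ref{husimi}) with $Y=\Pi$ gives $\int d\alpha\,|p_\alpha|^2=1-o(1)$. Hence $\int d\alpha\,\|e_\alpha\|^2=o(1)$.

Now $\bra\alpha Y_i\ket\alpha=p_\alpha\bra\alpha A_i\ket\alpha+\bra\alpha A_i\ket{e_\alpha}$. Equation~(\ref{bloch}) and the triangle inequality give $\sum_i\int d\alpha\,|\bra\alpha Y_i\ket\alpha|^2\le1+o(1)$. Using $|r|\le D+w$ in Eq.~(\ref{husimi}), we obtain $\int e^{-D^2\lambda^2/2}d\mu_d\le\sqrt e+o(1)$. Since $f\ge2(1-e^{-D^2\lambda^2/2})$,
\begin{equation}
\int f\,d\mu_d\ge2(m_d-\sqrt e)-o(1).
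\label{b4}
\end{equation}

Finally, $1-|c|^2\ge qf$ and $2q\le2/\pi^2<1$. Equations~(\ref{b1})--(\ref{b3}) and (\ref{b4}) yield
\begin{align}
8(1-\avg{F_\tau})&\ge3-m_d-m_o+q\!\int\! f\,d(\mu_d+\mu_o)-o(1)\nonumber\\
&\ge2q(3-\sqrt e)-o(1).
\end{align}
Because $(3-\sqrt e)/4>1/3$, Eq.~(\ref{red}) gives Eq.~(\ref{lower}).

Near $\lambda=0$ we have $1-|c|^2={\rm Var}(\tau)\lambda^2+o(\lambda^2)$. Away from zero, $1-|c|^2$ is bounded below by a positive constant, because $\tau$ has a density. Hence $qD^2\to{\rm Var}(\tau)$. For the double exponential, $c=1/(1+\tau_0^2\lambda^2)$, so $1-|c|^2\ge2\tau_0^2\lambda^2/(1+2\tau_0^2\lambda^2)$. The ratio of this bound to $f$ is smallest at $|\lambda|=\pi/D$, which gives Eq.~(\ref{lowerexp}).

\textit{C. Bound for devices that preserve the polarization.} The obstruction here is modeled on the flow index of one-dimensional unitaries~\cite{Kitaev06,Gross12}. We give a direct argument that also covers loss.

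In each arm, polarization $s$ undergoes its own unitary $U_s$ on time and ports. Let $\hat t$ be the time operator and $Q_x$ the projector on times later than $x$. Memory $D$ implies $Q_{x+D}\le U_sQ_xU_s^\dagger\le Q_x$. Integrating over $x$ shows that the delay operator $M_s=\hat t-U_s\hat tU_s^\dagger$ obeys $0\le M_s\le D$.

The two branches of $\Psi_{h_\tau}$ are the unit vectors $\psi_s=h(t_a-t_b-s\tau)\chi(t_b)/\sqrt T$. Their outputs are $\Phi_s=(U_s^a\otimes U_s^b)\psi_s$. Discarding ports can only lower $F_\tau$, so
\begin{equation}
1-F_\tau\ge\tfrac14\|\Phi_+-\Phi_-\|^2 .
\label{c1}
\end{equation}
Up to a vector of norm at most $w$,
\begin{equation}
(\hat t_a-\hat t_b)\Phi_s=(s\tau+M_s^a-M_s^b)\Phi_s .
\end{equation}
Define $R=(M_-^a-M_+^a)-(M_-^b-M_+^b)$, whose norm is at most $2D$. Since $\hat t_a-\hat t_b$ is Hermitian, we can apply it to either side of $\avg{\Phi_+|\Phi_-}$, and we obtain $|\bra{\Phi_+}(R-2\tau)\ket{\Phi_-}|\le2w$. Put $4m=\sum_s\bra{\Phi_s}R\ket{\Phi_s}$. The expectation of $R-2\tau$ in the vector $\Phi_+-\Phi_-$ is then $4(m-\tau)$, to within $4w$. Its modulus is at most $2(D+|\tau|)\|\Phi_+-\Phi_-\|^2$. With Eq.~(\ref{c1}),
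\begin{equation}
1-F_\tau\ge\frac{|\tau-m|-w}{2(D+|\tau|)} .
\label{c2}
\end{equation}

It remains to show that $m$ does not depend on $\tau$. The operator $R$ is a sum of single-arm operators, so $m$ depends only on the reduced states of $\psi_s$. The vector $\psi_s$ is obtained from its value at $\tau=0$ by a time shift in arm $a$. By Eq.~(\ref{comm}), it is also obtained by the opposite shift in arm $b$, up to a vector of norm $O(\sqrt{|\tau|/T})$. Both reduced states, and hence $m$, are therefore independent of $\tau$ as $T\to\infty$. Averaging Eq.~(\ref{c2}) and using Eq.~(\ref{red}) gives Eq.~(\ref{lowerpp}). For even $|\phi|$, the inequality $|\tau-m|+|\tau+m|\ge2|\tau|$ places the minimum at $m=0$.

\end{document}
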